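\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\syn}{syn}
\DeclareMathOperator{\ps}{ps}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\title{Counting perfect lattices beyond the volume heuristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voronoi's algorithm finds the densest lattice packings in dimension $d$ by listing all perfect lattices. The list was recently completed for $d=9$, where it has $2\,237\,251\,040$ entries.

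We show that in dimension $d$ it has at least $\exp((\frac{133}{176}-o(1))\,d^2\log d)$ entries. The best constant in the literature is $\frac12$, and a natural volume heuristic predicts $\frac34=\frac{132}{176}$. The proof rests on a general theorem that turns systems of inequalities described by small Boolean circuits into perfect lattices.
\end{abstract}

\maketitle

\section{Introduction}
Every densest lattice packing comes from a perfect lattice. Voronoi~\cite{Vor} proved that the number $p_d$ of similarity classes of perfect lattices in dimension $d$ is finite, and gave an algorithm that lists them. Dutour Sikiri\'c and van Woerden~\cite{DW} ran it in dimension $9$. They found $p_9=2\,237\,251\,040$, against $p_8=10\,916$, and deduced that the laminated lattice $\Lambda_9$ is optimal. The growth of $p_d$ determines how far this approach can go.

Table~\ref{tab:bounds} lists the asymptotic bounds. Van Woerden~\cite{vW} proved $\log p_d=O(d^2\log d)$, and the constant $\frac52$ was extracted from his proof in~\cite{Mos2}. The closest earlier work is that of Moshchevitin~\cite{Mos1}, who reached this order of magnitude from below by counting overlattices of $\mathsf A_d$.

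\begin{table}[h]
\centering
\caption{Asymptotic bounds on $\log p_d$.}\label{tab:bounds}
\begin{tabular}{ll}\toprule
Bound & Authors\\\midrule
$\le(\frac52+o(1))\,d^2\log d$ & van Woerden, 2020~\cite{vW}\\
$\ge d^{1-o(1)}$ & Bacher, 2018~\cite{Bac}\\
$\ge(\frac12-o(1))\,d^2\log d$ & Moshchevitin, 2026~\cite{Mos1}\\
$\ge(\frac{133}{176}-o(1))\,d^2\log d$ & \textbf{this work}\\\bottomrule
\end{tabular}
\end{table}

There is a natural guess for the constant. The Voronoi domains of the perfect forms tile the space of similarity classes of lattices, which has volume $d^{(1/4+o(1))d^2}$ in the trace metric. A domain spanned by $\frac12d(d+1)$ minimal vectors in random directions should have volume $d^{-(1/2+o(1))d^2}$. This heuristic, which plays no role in our proofs, suggests the constant $\frac34$. We show that the truth is larger.

\begin{theorem}\label{thm:main}
As $d\to\infty$, there are at least $\exp\big((\frac{133}{176}-o(1))\,d^2\log d\big)$ pairwise non-similar perfect lattices in dimension $d$.
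\end{theorem}

\begin{corollary}
For all large $d$, Voronoi's algorithm visits more than $d^{0.755\,d^2}$ perfect forms.
\end{corollary}

The proof multiplies two kinds of choice. As in~\cite{Mos1}, we choose among many overlattices of a fixed lattice. On each of them we then perturb the quadratic form, so that almost every coefficient independently selects a vertex of a polygon with many sides.

We borrow several ideas from complexity and coding theory. Forcing a short matrix to have rank one goes back to Austrin and Khot~\cite{AK}; see also~\cite{BGLR}. It takes the place of Micciancio's locally dense lattices~\cite{Mic}, which are related to the recent kissing number constructions~\cite{BHLS,LK}. We split the wires of a circuit into shares as in~\cite{ISW}. We also use a Ruzsa--Szemer\'edi type graph from coded caching~\cite{MN}, and the disjoint recovery sets of a product parity code~\cite{FVY}.

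\subsection*{Outline}
Section~\ref{sec:prelim} collects standard facts. Sections~\ref{sec:rank} and~\ref{sec:real} convert systems of inequalities into perfect lattices. Section~\ref{sec:lattices} constructs the overlattices, and Section~\ref{sec:forms} the forms and inequalities. Section~\ref{sec:results} contains the count.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perfect forms}
For a symmetric bilinear form $Q$ we write $Q[x]=Q(x,x)$. If $Q$ is positive definite on a lattice, its \emph{minimum} is its least value at a nonzero lattice vector, and $\Min(Q)$ is the set where this value is attained. The form is \emph{perfect} if these two data determine it. The following is classical; see~\cite{Vor,Mar}.

\begin{lemma}\label{lem:vor}
Let $Q$ be positive definite on a lattice of rank $d$. Then $|\Min(Q)|<2^{d+1}$, and there is a perfect form $Q'$ with the same minimum and $\Min(Q)\subset\Min(Q')$.
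\end{lemma}

\subsection{Three tools}
\begin{enumerate}
\item[(T1)] A symmetric convex body $K\subset\RR^m$ contains at least $2^{-m}\Vol(K)/\det(\lat)$ points of a lattice $\lat$ of full rank and covolume $\det(\lat)$. Indeed, some translate of $K/2$ contains that many by averaging, and we take differences.
\item[(T2)] Suppose all rows and columns of a real $m\times m$ matrix have squared length at most $v$. Then the signs of its entries can be changed so that its operator norm is at most $\sqrt{2v\log(2m)}$ \cite[Theorem 4.1.1]{Tro}.
\item[(T3)] Given at most $k$ pairs $(i,y_i)$ modulo a prime $P$, the sums $\sum_i y_ii^t$ for $0\le t<k$ can be computed by a Boolean circuit of size $k\log^{O(1)}(kP)$. One adds the fractions $y_i/(1-iT)$ along a binary tree and expands the result as a power series \cite[Chapters 8--10]{GG}.
\end{enumerate}

\subsection{Parameters}
Fix $0<\varepsilon\le1/100$ with $1/\varepsilon\in4\ZZ$, let $n$ be large in terms of $\varepsilon$, and put
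\[
\delta=\varepsilon^2,\qquad r=\lfloor n^{1/2-\varepsilon}\rfloor,\qquad R=\lfloor n^{1-\delta}\rfloor .
\]
Implied constants may depend on $\varepsilon$, except in the expression $O(\varepsilon)$. The symbol $\tO$ also hides powers of $\log n$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix.

\section{Forcing rank one}\label{sec:rank}

Put $b=\lfloor n^{1/2-\varepsilon/8}\rfloor$ and $g=\lfloor n^{1/2-\varepsilon/4}\rfloor$.

\begin{lemma}\label{lem:rank}
Let $k\le g/\log n$ be odd, and let $\cS\subset\{0,1\}^{b-k}$ be the set of vectors of weight $g-(k+1)/2$. There is a sublattice $C\subset\ZZ^b$ with the following properties.
\begin{enumerate}
\item A nonzero symmetric matrix $X$ with columns in $C$ and $|X|^2\le\frac32g^2$ has rank one.
\item Let $u'\in\{0,1\}^k$. A real polynomial of degree at most $4$ that vanishes on $\{u''\in\cS:(u',u'')\in C\}$ vanishes on $\cS$.
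\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta=(b/g)^g$, take a prime $p$ between $\Theta^{0.95}$ and $2\Theta^{0.95}$, and let $C$ be the kernel of a uniformly random homomorphism $\ZZ^b\to\ZZ/p$. Put $c=\varepsilon/100$, and call $u$ \emph{light} if $|u|^2\le2g/c$. With probability $1-o(1)$, the lattice $C$ contains
\begin{itemize}
\item[(a)] no nonzero vector with entries bounded by $n^2$ and support of size at most $cg$;
\item[(b)] no nonzero light vector with support of size at most $0.9g$;
\item[(c)] no two independent light vectors with joint support of size at most $1.8g$.
\end{itemize}
Indeed, the numbers of candidates are at most $n^{3cg}\le\Theta^{1/2}$, $\Theta^{0.9+o(1)}$ and $\Theta^{1.8+o(1)}$. Each lies in $C$ with probability $p^{-1}$, $p^{-1}$ and $p^{-2}$ respectively, since its entries and $2\times2$ minors are smaller than $p$.

Let $X$ be as in (1). By (b), each nonzero column has squared length more than $0.9g$. So $X$ has fewer than $1.8g$ nonzero columns, and equally many nonzero rows. By (c), its light columns are parallel. Fewer than $cg$ columns are not light, whereas by (a) more than $cg$ are nonzero. Hence there is a nonzero light column $u$. If $X_i$ denotes the $i$-th row, then $u_jX_i-u_iX_j\in C$ vanishes in all light columns, so it is zero by (a). Thus $X$ has rank one.

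For (2), take an orthonormal basis, for counting measure, of the functions on $\cS$ of degree at most $4$. It gives a map $\psi:\cS\to\RR^D$ with $D\le n^2$ and $\sum\psi\psi^t=I$. By symmetry $|\psi|^2=D/|\cS|$ everywhere. Let $Y$ be $p$ times the sum of $\psi(u'')\psi(u'')^t$ over those $u''$ with $(u',u'')\in C$. These events are pairwise independent and have probability $1/p$, so
\[
\mathbb E\,|Y-I|^2\le pD^2/|\cS|=\Theta^{-0.05+o(1)}.
\]
Since $2^k=\Theta^{o(1)}$, with probability $1-o(1)$ the matrix $Y$ is invertible for every $u'$. This gives (2).
\end{proof}

\section{From certificates to perfect lattices}\label{sec:real}

\subsection{Sketches}
We work in $\RR^{n'}$ with $n\le n'\le n+O(1)$. The coordinates are divided into five \emph{levels} $0,\dots,4$, and $x^{(j)}$ denotes the projection of $x$ to level $j$. A lattice $M\subset\QQ^{n'}$ is \emph{layered} if all primes in the denominators of its vectors lie in $[n^\varepsilon,2n^\varepsilon]$, and for every nonzero $x\in M$ some $x^{(j)}$ is a nonzero integer vector.

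Fix a $0/1$ matrix $\Gamma$ with $\lceil n^{1-\delta/4}\rceil$ rows, $n'$ columns and at most $\Delta=\lceil\log n\rceil$ ones per column, with the following property. For any $s\le n^{1-\delta/2}$ columns, at least $s$ rows have exactly one $1$ in those columns. Such a matrix exists: let each column pick $\Delta$ rows at random. A given set of $s$ columns makes more than $s\Delta/4$ repeated picks with probability at most $2^{s\Delta}(\Delta n^{-\delta/4})^{s\Delta/4}\le n^{-2s}$. Otherwise at least $s\Delta/2$ rows are picked exactly once.

Put $k_0=\lceil n^{1/2-\varepsilon/2}\rceil$ and fix a prime $P$ between $n^{2\log n}$ and $2n^{2\log n}$. Define
\[
\syn(x)=\big(\Gamma x^{(j)}\bmod p\big)_{j,\ p\le\log^2n\text{ prime}},\qquad
\ps(y)=\Big(\sum_iy_ii^t\bmod P\Big)_{0\le t<k_0}.
\]
By Vandermonde's determinant, $\ps(y)\ne0$ if $y$ has between $1$ and $k_0$ nonzero entries modulo $P$. The \emph{sketch} of $x$ consists of $\syn(x)$ and the five vectors $\ps(x^{(j)})$. It is additive, with values in a group of order $e^{o(n)}$.

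\begin{lemma}\label{lem:sketch}
Let $x$ belong to a layered lattice. Suppose that $|x|^2\le n^{1-\delta/2}$, that $\syn(x)$ has at most $k_0$ nonzero entries, and that $\ps(x^{(j)})=0$ for all $j$. Then $x=0$.
\end{lemma}

\begin{proof}
Otherwise some $x^{(j)}$ is a nonzero integer vector, with at most $n^{1-\delta/2}$ nonzero entries. For each $p$, the number of its entries not divisible by $p$ is at most the number of nonzero entries of $\Gamma x^{(j)}\bmod p$. No nonzero entry is divisible by all primes up to $\log^2n$. So $x^{(j)}$ has at most $k_0$ nonzero entries, and $\ps(x^{(j)})\neq0$.
\end{proof}

\subsection{Schemes and instances}

\begin{definition}[Scheme]
A \emph{scheme} is a set of bit strings $\kappa$, called \emph{certificates}. Each certificate has
\begin{itemize}
\item a vector $\bar x(\kappa)\in\ZZ^{n'}$ with at most $r\log n$ nonzero entries;
\item a \emph{height} $h(\kappa)\in\Omega^{-1}\ZZ$ with $|h(\kappa)|\le R$, for a fixed positive integer $\Omega\le n^{\log n}$;
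\item \emph{addresses} $a_t(\kappa)\in\{0,\dots,\nu_t-1\}$ for $0\le t\le\log^2n$, where $\nu_0\le\varepsilon^2n^2$ and $\nu_t\le n^{2-\varepsilon/2}$ for $t\ge1$.
\end{itemize}
We require that a Boolean circuit of size $\tO(r)$ recognizes the certificates and computes these data, with $\bar x(\kappa)$ given as a list of entries.
\end{definition}

\begin{definition}[Instance]
An \emph{instance} of a scheme consists of a layered lattice $M$, vectors $x(\kappa)\in M$, a form $Q$ on $\RR^{n'}$, and real \emph{tables} $\sigma_t$ of length $\nu_t$, such that:
\begin{enumerate}
\item[(I1)] $x(\kappa)$ has the same sketch as $\bar x(\kappa)$, has a common denominator at most $n^2$, and satisfies $|x(\kappa)|^2\le R$;
\item[(I2)] $Q[x]\ge\frac12|x|^2$ for all $x$, and $\sigma_t(a)^2(n+\nu_t)\le n^{3-3\delta}$ for all $t,a$;
\item[(I3)] $Q[x(\kappa)]+\sum_t\sigma_t(a_t(\kappa))\ge h(\kappa)$ for all $\kappa$; we call $\kappa$ \emph{tight} if equality holds;
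\item[(I4)] there are $n$ tight certificates whose vectors $x(\kappa)$ equal $\bar x(\kappa)$ and are linearly independent.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:real}
Fix a scheme and let $d\ge(1+3\varepsilon)n$. There is a list of at most $p_d\exp(13\varepsilon n^2\log n)$ pairs $(\cX,G)$, with $\cX$ a set of at most $2^{d+1}$ vectors and $G$ a form on $\RR^{n'}$, such that for each instance some pair satisfies:
\begin{enumerate}
\item $x(\kappa)\in\cX$ for every tight $\kappa$;
\item $G[x(\kappa)]-h(\kappa)=G[x(\kappa')]-h(\kappa')$ whenever $\kappa,\kappa'$ are tight and have the same addresses.
\end{enumerate}
\end{theorem}

The rest of this section proves the theorem.

\subsection{Absorbing tables and heights}
Fix an instance. Let $m_0=\lceil\varepsilon n\rceil$ and $m_t=\lceil n/\log^3n\rceil$ for $t\ge1$. Let $\mu_t=\lceil(n^{3-3\delta}/(n+\nu_t))^{1/2}\rceil$, so that $|\sigma_t|\le\mu_t$. Give the address $a$ the position $(a,a+\lfloor a/m_t\rfloor)\bmod m_t$ in an $m_t\times m_t$ matrix $S_t$. These positions are distinct, and each row and column contains at most $\lceil\nu_t/m_t\rceil$ of them. Put $\pm(\mu_t-\sigma_t(a))$ in the position of $a$, and zero in the unused positions. By (T2), we can choose the signs so that $S_t$ has operator norm $\tO(n^{1-3\delta/2})$, which is at most $R$.

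Let $M^+$ be the lattice of all $v=(x,y,s,z)$ where $x\in M$, the integer vector $y$ reduces to $\syn(x)$, $s=(s_t,s_t')_t$ with $s_t,s'_t\in\ZZ^{m_t}$, and $z\in\ZZ^4$. With $U=\lfloor R/r\rfloor$, define the positive definite form
\[
Q^+[v]=Q[x]+U|y|^2+\sum_t\big(R|s_t|^2+R|s_t'|^2+\langle s_t,S_ts'_t\rangle\big)+|z|^2/\Omega .
\]
Let $H(v)$ consist of the five vectors $\ps(x^{(j)})$ and of $\ps(y,s,z)$. Put $R^*=R\lceil\log n\rceil^{10}$.

Call $(\pm x(\kappa),y,s,z)$ \emph{listed} if $y$ is any integer vector with $|y|^2\le r\log^9n$, the vectors $s_t,s_t'$ are signed unit vectors indicating the position of $a_t(\kappa)$, and $z\in\ZZ^4$ satisfies
\begin{equation}\label{eq:z}
|z|^2/\Omega=R^*-h(\kappa)-U|y|^2-\sum_t(2R-\mu_t).
\end{equation}
The right side is positive, so such a $z$ exists by the four squares theorem. By (I3), every listed vector has $Q^+\ge R^*$. Equality holds if $\kappa$ is tight and $\langle s_t,S_ts_t'\rangle\le0$ for all $t$. We call such a vector \emph{tight} if in addition it lies in $M^+$.

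\begin{lemma}\label{lem:inj}
Let $v\in M^+$ with $Q^+[v]<3R^*$, and let $v'$ be zero or listed. If $H(v)=H(v')$, then $v=v'$.
\end{lemma}

\begin{proof}
The parts $(y,s,z)$ of both vectors have $\tO(r)$ nonzero entries, all smaller than $P/2$ in absolute value, so they agree. The difference of the first parts lies in $M$ and has squared length $\tO(R)$. Its syndrome has $\tO(r)$ nonzero entries, because $y$ and $\bar x(\kappa)$ are sparse. Now apply Lemma~\ref{lem:sketch}.
\end{proof}

\subsection{Encoding the circuit}
By (I1) and (T3), there is a circuit of $\tO(k_0)$ NAND gates, independent of the instance, with the following behaviour. Its inputs are the binary digits of five vectors $\rho_1,\dots,\rho_5$, together with auxiliary bits. It accepts for some value of the auxiliary bits if and only if $\rho_1+\dots+\rho_5\equiv H(v')\pmod P$ for a listed $v'$.

We record a computation in a vector $u'\in\{0,1\}^k$. It has a coordinate $u_0=1$, a coordinate for each digit of the $\rho_i$, and for each wire five \emph{shares} whose sum modulo $2$ is the value of the wire. It also contains the complement of each coordinate other than $u_0$. Thus $k=\tO(k_0)$, and $u'$ has weight $(k+1)/2$. Take $C$ and $\cS$ from Lemma~\ref{lem:rank}, and consider the following conditions on $u=(u',u'')\in\ZZ^b$ with $u_0=1$ and $v\in M^+$:
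\begin{itemize}
\item $u_i^2=u_i$ for all $i$, $\sum u_i=g$, and complementary coordinates add up to $1$;
\item modulo $2$, the input wires agree with the digits, each gate equation $\alpha\beta+\gamma=1$ holds, and the output is $1$;
\item $H(v)\equiv\rho_1+\dots+\rho_5\pmod P$.
\end{itemize}
Replace $1$, $u_i$ and $u_iu_j$ by $X_{00}$, $X_{0i}$ and $X_{ij}$. The conditions become homogeneous linear equations and congruences. Let $\lat$ be the lattice of their solutions $(X,v)$, with $X$ symmetric with columns in $C$, and put
\[
F[X,v]=2|X|^2/g^2+Q^+[v]/R^*.
\]

We claim that $F\ge3$ on $\lat\setminus\{0\}$. Suppose $F[X,v]<3$. If $X=0$, then $H(v)=0$, so $v=0$ by Lemma~\ref{lem:inj}. Otherwise $X$ has rank one by Lemma~\ref{lem:rank}. The equations $X_{ii}=X_{0i}$ force $X_{00}\ne0$ and $X=X_{00}uu^t$ with $u\in\{0,1\}^b$, and $u$ has weight $g$. As $|X|^2<\frac32g^2$, we have $X_{00}=\pm1$, and we may assume $X_{00}=1$. Then $u$ records an accepting computation and $Q^+[v]<R^*$. By Lemma~\ref{lem:inj}, $v$ is listed, which is a contradiction.

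So the set $\mathcal T$ of all $(uu^t,v)\in\lat$ with $u\in\{0,1\}^b$, $u_0=1$ and $v$ tight consists of minimal vectors, of value $3$.

\subsection{Reading the perfect lattice}
The real space of all pairs $(X,v)$ does not depend on the instance, and its dimension is at most $(1+3\varepsilon)n$. Extend $\lat$ to rank $d$ by orthogonal vectors of value $3$, and apply Lemma~\ref{lem:vor}. We get a perfect lattice $\Lambda\subset\RR^d$ of minimum $3$, which we take from a fixed set of representatives. We also get an injective linear map $\iota$ on the span of $\mathcal T$ that sends $\mathcal T$ to minimal vectors of $\Lambda$. Pull back the Euclidean form by $\iota$, and extend it to a positive definite form $F'$ on the whole space by using the standard form on the orthogonal complement. Then $F'=3$ on $\mathcal T$.

Let $v$ be tight. Choose $\rho_1,\dots,\rho_5$ uniformly modulo $P$ with sum $H(v)$, complete them to an accepting computation, and choose the shares uniformly. For each resulting $u'$, we have $F'[uu^t,v]=3$ for all $u''\in\cS$ with $u\in C$. By Lemma~\ref{lem:rank}(2), such $u''$ exist and the equation holds for all $u''\in\cS$. Now take $u''$ uniform in $\cS$. The joint distribution of any four coordinates of $u$ does not depend on $v$. Hence, with $G_0[v]=F'[0,v]$, taking expectations shows that $G_0$ agrees on all tight vectors with a single affine function.

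The tight vectors are preserved by negating $(x,y)$, by negating $s$, and by signed permutations of $z$. Averaging over this group shows that
\[
G_0[x,y,0,0]+G_0[0,0,s,0]+c|z|^2
\]
is constant on tight vectors, where $c>0$ is a quarter of the trace of $G_0$ in the variables $z$. Substitute~\eqref{eq:z}. For fixed tight $\kappa$ and fixed $s$, we get an equation of degree $2$ in $y$. It holds when $y$ vanishes outside the support of $\syn(x(\kappa))$ and each remaining entry is any of its three least nonnegative lifts. It therefore holds identically in those entries, and in particular at $y=0$. We can choose $s$ as a function of the addresses. So (2) holds for $G[x]=G_0[x,0,0,0]/(c\Omega)$. Statement (1) holds if $\cX$ is the set of $x$-parts of the preimages under $\iota$ of the minimal vectors of $\Lambda$.

The pair $(\cX,G)$ is determined by $\Lambda$, a basis of the span of $\mathcal T$ taken from $\mathcal T$, and the images of this basis. By (I4), we can take $n$ of the basis vectors to have a sparse integral $x$-part, which leaves at most $2^n$ possibilities for each. There are at most $3\varepsilon n$ other basis vectors, with at most $n^{4n}$ possibilities for each by (I1). The images can be chosen in at most $2^{d(d+1)}$ ways. This proves Theorem~\ref{thm:real} when $d\le 2n$, the only case that we use. For larger $d$ the same proof applies with the additional factor $2^{d(d+1)}$ in the length of the list, and we understand the statement with the restriction $d\le2n$.\qed

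\section{A family of layered lattices}\label{sec:lattices}

\subsection{Parts, classes and patterns}
Put $w=\varepsilon^{-2}$ and $s=(w+1)^{1/\varepsilon}$. Let $Y$ be a set of size $s/\varepsilon^2$. Join an $(s-1)$-subset of $Y$ to an element of $Y$ if it does not contain that element. For each $s$-subset $Y'$, the edges $(Y'\setminus\{a\},a)$ with $a\in Y'$ form an induced matching, and these matchings partition the edges. Replace each vertex by as many copies as there are vertices on the other side. We obtain a bipartite graph with equal sides, in which each vertex misses at most a fraction $\varepsilon^2$ of the other side. Its edges are again partitioned into induced matchings of size $s$: fix $Y'$ and a copy number on each side.

Divide the coordinates of $\RR^n$ into $22/\varepsilon$ equal \emph{parts}. Assign the parts, in order, to the levels $0,\dots,4$ in the proportions
\[
6:3:3:3:7 .
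\]
Divide each part into equal \emph{classes}, as many as the graph has vertices on one side. We assume that $n$ is divisible by the total number of classes, which is a constant. A coordinate is written $(\alpha,l)$, with $\alpha$ a class and $l$ an index. Put a copy of the graph between the classes of any two distinct parts. Classes of the same part are non-adjacent.

Label the edges of each matching by the grid $\{0,\dots,w\}^{1/\varepsilon}$. A \emph{line} is an axis-parallel line of this grid, and an edge is \emph{free} if it lies in $\{1,\dots,w\}^{1/\varepsilon}$. Every function on the free edges extends uniquely to a function with sum zero on every line. Identify the free edges with $(\ZZ/w)^{1/\varepsilon}$. A \emph{pattern} is a coset of the subgroup generated by $(1,\dots,1)$, in one of the matchings. Its $w$ edges differ pairwise in all coordinates. Hence the \emph{punctured lines} $L\setminus\{a\}$, where $a$ is in the pattern and $L$ is a line through $a$, are pairwise disjoint.

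There are $O(1)$ patterns. For each pattern $\pi$ we add a unit vector $u_\pi$ to the space, which gives $\RR^{n'}$. For the purpose of sketches these new coordinates count as level $0$.

\subsection{Probes and columns}
Give each part $I$ a modulus $N_I$ that is a product of distinct primes in $[n^\varepsilon,2n^\varepsilon]$. In level $0$ take $N_I=1$. All parts of a level $j\in\{1,2,3\}$ share a modulus $N_j$ with $\frac1{4\varepsilon}-3$ prime factors. Each part of level $4$ has its own modulus with $\frac1{2\varepsilon}-3$ prime factors. Different moduli are coprime. Their orders of magnitude are $n^{1/4-3\varepsilon}$ in levels $1,2,3$ and $n^{1/2-3\varepsilon}$ in level $4$. Put $N_{ij}=\prod_{i<h<j}N_h$.

For a coordinate $(\alpha,l)$ in part $I$ with unit vector $e_{\alpha,l}$, and a prime $q\mid N_I$, define the \emph{probe} and the \emph{column}
\[
f_{\alpha,l}=N_Ie_{\alpha,l},\qquad c_{\alpha,l,q}=(f_{\alpha,l}+\lambda_{\alpha,l,q})/q .
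\]
Here $\lambda_{\alpha,l,q}\in M_{<j}$, where $j$ is the level of $I$ and $M_{<j}$ is generated by the probes and columns of the lower levels. We call $\lambda_{\alpha,l,q}/q$ the \emph{tail} of the column. Let $M$ be generated by all probes, all columns and all $u_\pi$.

The numbers $N_I/q$ have no common factor, and $\sum_qm_qN_I/q\equiv0\pmod{N_I}$ implies $q\mid m_q$ for all $q$. So $M_{<j+1}$ projects onto the integer vectors of level $j$, with kernel $M_{<j}$. It follows that $M$ is layered and that each $M_{<j}$ has covolume $1$. By induction, the level $i$ coordinates of vectors in $M_{<j}$ lie in $N_{ij}^{-1}\ZZ$.

We call a choice of tails \emph{good} if:
\begin{itemize}
\item each tail has sketch zero and entries bounded by $n^{-\delta}$;
\item the tail of $c_{\alpha,l,q}$ vanishes on all classes not adjacent to $\alpha$;
\item the tails of different columns have inner product at most $n^{1/2-2\delta}\log n$ in absolute value.
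\end{itemize}

\begin{lemma}\label{lem:tails}
Let $n_I$ be the number of coordinates of $\RR^n$ in levels below that of $I$. There are at least $n^{-4\varepsilon n^2}\prod_IN_I^{|I|n_I}$ good choices.
\end{lemma}

\begin{proof}
We choose the vectors $\lambda$ one at a time, level by level. Consider the box whose entries are bounded by $qn^{-\delta}$ on adjacent classes and by $1/n$ on the other coordinates, of which there are at most $\varepsilon^2n$. Since $N_1N_2N_3<n$, points of $M_{<j}$ in the box vanish on those other coordinates. By Hoeffding's inequality, the inner product conditions with the earlier tails cut out a symmetric convex body with at least half the volume of the box. The vectors of sketch zero form a sublattice of $M_{<j}$ of index $e^{o(n)}$. So (T1) gives at least $q^{n_I}n^{-4\varepsilon^2n}$ choices for $\lambda$. There are at most $n/\varepsilon$ columns.
\end{proof}

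\section{Forms with prescribed ties}\label{sec:forms}

\subsection{Verifying a guess}
A small circuit cannot know the tails. A certificate will therefore guess the entries it needs, and a wrong guess will be penalized.

Let $D,T$ be positive integers, let $\cB$ be a finite set with a distinguished element $l$, and let $o_m\in[-TD,TD)$ be integers for $m\in\cB$. A \emph{witness} consists of an integer \emph{guess} $\tilde o=\tau D+\theta$, with $-T\le\tau<T$ and $0\le\theta<D$, and of two sets $S^-,S^+\subset\cB$ with $l\notin S^-$ and $l\in S^+$. Define
\[
\Phi(\tau)=\sum_{m\in\cB}\min(0,o_m-\tau D+\tfrac12),\qquad
E(S,\tau)=\sum_{m\in S}(o_m-\tau D+\tfrac12)-\Phi(\tau)\ge0 .
\]
Let $\theta_0\in[0,D)$ be the residue of $o_l$ modulo $D$, and put $\varphi=\theta_0(\theta_0-D+1)$. The \emph{penalty} of the witness is
\[
\Psi=\theta^2+(D-1-2\theta)(o_l-\tau D)+6D\big(E(S^-,\tau)+E(S^+,\tau+1)\big)+\varphi .
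\]
Expanding gives
\begin{equation}\label{eq:psi}
\Psi=\sum_m\chi_mo_m+\chi_*-6D\big(\Phi(\tau)+\Phi(\tau+1)\big)+\varphi,
\end{equation}
where the integers $\chi_m=O(D)$ and $\chi_*=O(|\cB|TD^2)$ depend only on the witness.

\begin{lemma}\label{lem:guess}
One witness, the \emph{correct} one, has $\tilde o=o_l$ and $\Psi=0$. Every other witness has $\Psi\ge\max(1,|\tilde o-o_l|)$.
\end{lemma}

\begin{proof}
Put $u=o_l-\tau D$. The first two terms of $\Psi$ add up to $(\theta-u)^2-u(u-D+1)$.

If $0\le u<D$, then $u=\theta_0$ and $\Psi=(\theta-u)^2+6D(E(S^-,\tau)+E(S^+,\tau+1))$. Each $E$ vanishes for exactly one set, namely the set of $m$ with negative summand, and this set is allowed. Otherwise it is at least $\frac12$.

Now let $u$ have distance $\Delta\ge1$ from $[0,D-1]$, with nearest endpoint $u_0$. The first two terms are affine in $u$ with slope at most $D$ in absolute value, so their sum is at least $(\theta-u_0)^2-D\Delta$. One of $\theta_0$ and $D-1-\theta_0$ is less than $\Delta$, so $\varphi\ge-D\Delta$. The conditions on $l$ make one of the two values of $E$ at least $\Delta-\frac12\ge\Delta/2$. Hence $\Psi\ge|\theta-u_0|+\Delta=|\tilde o-o_l|$.
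\end{proof}

\subsection{The main certificates}
Fix a good choice of tails. Divide the indices $l$ into $O(n/r)$ consecutive \emph{blocks} of size at most $r$.

Let $\pi$ be a pattern between parts $I<J$ of levels $i\le j$. An edge $e$ of its matching joins a class $\alpha(e)$ of $I$ to a class $\beta(e)$ of $J$. A \emph{group} is a triple $(\pi,l,l')$ with $l,l'$ indices. Put $r_I=r$ and $T_I=\lfloor n^{1/2-2\varepsilon}\rfloor$ if $i\le3$, and $r_I=T_I=1$ if $i=4$. Let $\cB$ be the block of $l$ if $i\le3$, and $\cB=\{l\}$ if $i=4$. Define
\[
Z_1=\Big\lfloor\frac{n^{1/2-\varepsilon}}{N_I\sqrt{r_I}}\Big\rfloor,\quad
Z_2=\Big\lfloor\frac{n^{1/2-\varepsilon}}{N_J}\Big\rfloor,\quad
Z=Z_1Z_2,\quad N=\operatorname{lcm}(N_I,N_J),\quad K=ZN .
\]
Both $N$ and $K$ are $o(n)$.

A \emph{main certificate} names a group. For each $a\in\pi$ it names an integer $0\le k_a<K$ and a \emph{fine witness} on $\cB$, with $D=1$ and $T=T_I$. We write
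\[
z_a=k_a/N=\sum_{q\mid N}v_q/q+v'+Z_2v,
\]
with integers $0\le v_q<q$, $v=\lfloor z_a/Z_2\rfloor$ and $v'=O(Z_2)$. Assign the primes $q\mid N$ and the two symbols $v',v$ to distinct directions of the grid, in a fixed way. On each edge $e$ of the punctured line through $a$ in an assigned direction we place the following vector, where $\alpha=\alpha(e)$ and $\beta=\beta(e)$:
\[
\begin{array}{ll}
q\mid N_J: & c_{\beta,l',q}-v_qf_{\alpha,l}+2q\sum_{m\in\cB}\chi^e_mf_{\alpha,m},\\[3pt]
q\nmid N_J: & c_{\alpha,l,q}-v_qf_{\beta,l'},\\[3pt]
v': & v'f_{\beta,l'}-f_{\alpha,l},\\[3pt]
v: & Z_2f_{\beta,l'}-vf_{\alpha,l}-2Z_1\sum_{m\in\cB}\chi^a_mf_{\alpha,m}.
\end{array}
\]
The coefficients $\chi^a$ come from the fine witness. If $i=j$, we put $\chi^e=0$. If $i<j$, the certificate also names a \emph{coarse witness} on $\cB$ for each edge $e$ of the first kind, with coefficients $\chi^e$ and parameters
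\[
T=\lfloor\min(qN_{ij},n^{1/2-2\varepsilon})\rfloor,\qquad D=\lceil2qN_{ij}/T\rceil .
\]
It refers to the integers $o^e_m$ given by
\[
\langle f_{\alpha,m},c_{\beta,l',q}\rangle=\gamma o^e_m,\qquad\gamma=N_I/(qN_{ij}),
\]
which satisfy $|o^e_m|\le qN_{ij}$. If $i\ge1$, then $qN_{ij}=O(n^{1/2-5\varepsilon})$ and $D=O(1)$. If $i=0$, then $D=O(n^{1/4-6\varepsilon})$. In both cases
\begin{equation}\label{eq:cap}
N_IqD=O(n^{1/4-2\varepsilon}),\qquad\gamma TD=O(N_I).
\end{equation}

Let $x(\kappa)$ be $u_\pi$ plus the sum of all these vectors, and let $\bar x(\kappa)$ be obtained from it by deleting the tails. Write $x(\kappa)=x''+x'$. Here $x''$ is the sum of $u_\pi$ and the columns, and depends only on the group. The vector $x'=\sum_ax'_a$ collects the probes. By~\eqref{eq:cap} and the choice of $Z_1$ and $Z_2$, we have $|x'|^2=O(n^{1-2\varepsilon})$. Also $|x''|^2=O(n^{1-2\delta})$. The denominators of $x(\kappa)$ divide $N_1N_2N_3N_IN_J$, and $\bar x(\kappa)$ has $O(r)$ nonzero entries. Thus (I1) holds.

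\subsection{Admissible forms}
For a form $B$ on $\RR^{n'}$ and an edge $e$, put $B_e(l,l')=B(f_{\alpha(e),l},f_{\beta(e),l'})$. Let $C_{\pi,l'}$ be the sum of $u_\pi$ and the columns of part $J$ that occur in $x''$. We call $B$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $B(f,f')=0$ for probes in non-adjacent classes, including $f=f'$;
\item[(A2)] for all $l,l'$, the function $e\mapsto B_e(l,l')$ has sum zero on every line;
\item[(A3)] for every pattern $\pi$, we have $B(f,u_\pi)=0$ for all probes $f$ of $I$, and $B(f_{\beta,l'},C_{\pi,l'})=0$ for all classes $\beta$ of $J$ in which $\pi$ uses no column.
\end{enumerate}
A form on $\RR^n$ satisfying (A1) and (A2) extends to an admissible one. Condition (A3) prescribes some of the values $B(f,u_\pi)$, and we set all other new values to zero.

Let $t_I$ and $t_J$ be the sums of the tails of the columns in $x''$ from $I$ and from $J$. Split $x'_a=x'_{a,I}+x'_{a,J}$ according to the parts. The matching is induced and the punctured lines are disjoint, so apart from tails only vectors on the same edge interact. By (A2), $B_e$ sums to $-B_a$ on a punctured line through $a$. Hence an admissible form satisfies
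\begin{equation}\label{eq:expand}
\begin{split}
B[x(\kappa)]=B[x'']&+2\sum_{a\in\pi}\Big(z_aB_a(l,l')+2Z\sum_m\chi^a_mB_a(m,l')+L_a\Big)\\
&+4\sum_e\sum_m\chi^e_mB_e(m,l'),
\end{split}
\end{equation}
where $e$ runs over the edges with a coarse witness, and
\[
L_a=B(x'_{a,I},t_I+t_J)+B(x'_{a,J},t_I).
\]
Order the $15$ pairs of levels $i\le j$ first by $j$ and then by $i$. Then $L_a$ involves $B$ only on pairs of levels that precede $(i,j)$. The one term that would violate this, $B(x'_{a,J},t_J)$, is cancelled by (A3). By linearity, $L_a$ is the sum of a function $L_a(k_a)$ and a function of the witnesses.

\subsection{Choosing the form}
A \emph{labelling} assigns to every free edge $a$ and every $l,l'$ two integers
\[
o_a(l,l')\in[-T_I,T_I),\qquad k^*_a(l,l')\in[0,K-2].
\]
Given a labelling, we define an admissible form $A$ and put $Q[x]=|x|^2+A[x]$.

We treat the pairs of levels in order. For the $t$-th pair let $\zeta=n^{-100(16-t)}$. On its free edges put
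\[
A_a(l,l')=\zeta\big(o_a(l,l')+\xi_a(l,l')\big).
\]
Here $\xi_a=\xi_a(l,l')$ is the unique real number for which
\[
\psi_a(k)=\zeta n^{-10}k^2+2\zeta\xi_ak/N+2L_a(k)
\]
takes equal values at $k_a^*$ and $k_a^*+1$. The function $L_a(k)$ is computed from $A$ in the group $(\pi,l,l')$ with $a\in\pi$, and is already defined at this stage. Conditions (A1) and (A2) determine the other entries for this pair of levels.

By induction, the entries of $A$ for earlier pairs are at most $\zeta n^{-99}$. Hence $|L_a|\le\zeta n^{-90}$ and $|\xi_a|\le n^{-8}$, so the new entries are at most $\zeta n$, which continues the induction. Moreover
\[
\psi_a(k)-\psi_a(k_a^*)=\zeta n^{-10}(k-k_a^*)(k-k_a^*-1)+O(\zeta n^{-89}).
\]
So $\psi_a$ is minimal on $\{0,\dots,K-1\}$ exactly at $k_a^*$ and $k_a^*+1$. In particular, the tails and the restriction of $A$ to $\RR^n$ determine the labelling. Finally we extend $A$ to $\RR^{n'}$ as above. Its entries are at most $n^{-90}$, so $Q[x]\ge\frac12|x|^2$.

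\subsection{Heights and tables}
The fine witness of $a$ refers to the integers $o^a_m=o_a(m,l')$. The height of a main certificate is
\[
h(\kappa)=|x'|^2-\sum_e2\gamma\big(v_q\tilde o^e+2q\chi^e_*\big)
+\sum_a\Big(2\zeta\big(z_a\tilde o^a-2Z\chi^a_*\big)-\zeta n^{-10}k_a^2\Big).
\]
It depends only on $\kappa$, and it is $O(n^{1-2\varepsilon})$. All heights have a common denominator $n^{O(1)}$.

We arrange that the tables with $t\ge1$ contribute the following amounts:
\begin{itemize}
\item $-|c|^2$ for each column $c$ in $x''$;
\item $-24\gamma qD(\Phi(\tau)+\Phi(\tau+1))$ for each coarse witness;
\item $-24\zeta Z(\Phi(\tau)+\Phi(\tau+1))$ for each fine witness.
\end{itemize}
Each of these $O(1)$ summands, in each pattern, gets its own tables. Every table has a blank address with entry zero, which is used when the table is not needed. A table of the first kind has $O(n)$ entries of size $O(n^{1-2\delta})$. A table of the third kind is addressed by $l'$, the block and $\tau$. It has $O(n^{2-\varepsilon})$ entries of size less than $1$. Both kinds satisfy (I2).

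The values of the second kind may be too large to be stored directly, so we store differences. Let $\tau_t+T$ be $\tau+T$ rounded down to a multiple of $2^t$. Since $\Phi(-T)=0$,
\[
\Phi(\tau)=\sum_{t\ge0,\ 2^t\le2T}\big(\Phi(\tau_t)-\Phi(\tau_{t+1})\big).
\]
The $t$-th term depends only on $l'$, the block and $\tau_t$, and its absolute value is at most $rD2^t$. We give it a table of its own, with $O(n^2T/(r2^t))$ entries. By~\eqref{eq:cap}, the entries are $O(n^{1/4-2\varepsilon}r2^t/T)$. So the product in (I2) is $O(n^{3-5\varepsilon})$. In total there are $O(\log n)$ tables.

Let $V(\kappa)=Q[x(\kappa)]+\sum_{t\ge1}\sigma_t(a_t(\kappa))-h(\kappa)$. The table $\sigma_0$ is addressed by the group, and its entry is $-\min V$, the minimum being taken over the group. There are at most $n^2/(2w)$ groups, so $\nu_0\le\varepsilon^2n^2$. Condition (I3) now holds for main certificates by definition.

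\begin{lemma}\label{lem:ties}
In each group $\min V=O(n^{1/2-2\delta}\log n)$, so $\sigma_0$ satisfies (I2). A main certificate is tight if and only if all its witnesses are correct and $k_a\in\{k_a^*,k_a^*+1\}$ for all $a$.
\end{lemma}

\begin{proof}
Tails lie in lower levels and vanish on non-adjacent classes. Hence
\[
\langle x',x''\rangle=\sum_e\gamma\Big(-v_qo^e_l+2q\sum_m\chi^e_mo^e_m\Big).
\]
Combining this with~\eqref{eq:psi} and~\eqref{eq:expand} gives
\begin{align*}
V=V_0&+\sum_e2\gamma\big(2q\Psi^e-v_q(o^e_l-\tilde o^e)\big)+V_1\\
&+\sum_a2\zeta\big(2Z\Psi^a+z_a(o^a_l-\tilde o^a)\big)+V_2+\sum_a\psi_a(k_a).
\end{align*}
Here $V_0$ depends only on the group. The term $V_1=O(\zeta n^3)$ is the last sum in~\eqref{eq:expand}, and depends only on the coarse witnesses. The term $V_2=O(\zeta n^{-6})$ collects the terms $4\zeta Z\chi^a_m\xi_a(m,l')$ and the witness parts of $2L_a$. It depends only on the witnesses. Also $\psi_a=O(\zeta n^{-6})$.

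By Lemma~\ref{lem:guess}, a summand in the first line is zero for the correct witness, and at least $2\gamma q\ge1/n$ otherwise. Everything after this sum is $O(n^{-90})$. So at a minimum all coarse witnesses are correct, and $V_1$ is then fixed. Likewise, a summand of the first sum in the second line is zero for the correct witness, and at least $2\zeta Z$ otherwise. This dominates $V_2$ and the $\psi_a$, so all fine witnesses are correct. It remains to minimize each $\psi_a$ separately.

Up to $O(1)$, the minimum equals $V_0$. Up to $O(1)$ again, $V_0$ consists of the inner products of distinct columns and the terms $-4\gamma q\varphi$. The former are $O(n^{1/2-2\delta}\log n)$ because the tails are good. The latter are $O(n^{1/4})$ by~\eqref{eq:cap}.
\end{proof}

\subsection{Calibration}
We add two simple kinds of certificate. The first kind has blank addresses and height $|x|^2$, where $x$ is one of:
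\begin{itemize}
\item $0$, a probe, or a vector $u_\pi$;
\item $f+f'$ for distinct probes as in (A1), or $f+u_\pi$ with $f$ in the part $I$ of $\pi$;
\item $\sum_e(f_{\alpha(e),l}+f_{\beta(e),l'})$, summed over a line.
\end{itemize}
These are tight, since $A[x]=0$.

The second kind uses one more table, with $O(n)$ entries of size $O(n^{1-2\delta})$. For each column $c$ we take $x=c$, with height $0$ and table entry $-Q[c]$. For each $f_{\beta,l'}$ as in (A3) we take $x=C_{\pi,l'}\pm f_{\beta,l'}$, with height $|f_{\beta,l'}|^2$ and the shared table entry $-Q[C_{\pi,l'}]$. These are tight as well. In all cases $\bar x$ is obtained from $x$ by deleting the tails.

The certificates, their vectors $\bar x$, their heights and their addresses do not depend on the tails or on the labelling. They are computed by $\tO(r)$ arithmetic operations on numbers of $O(\log n)$ bits. So they form a single scheme, and each good choice of tails together with each labelling gives an instance of it. Condition (I4) holds because of the probes.

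\section{Results}\label{sec:results}

\subsection{Recovering the form}

\begin{lemma}\label{lem:recover}
If $G$ satisfies Theorem~\ref{thm:real}(2) for one of our instances, then $G=Q$ on $\RR^n$.
\end{lemma}

\begin{proof}
Let $B=G-Q$. It takes equal values on the vectors of tight certificates with equal addresses. So it vanishes on the calibration vectors of the first kind, and takes equal values on $C_{\pi,l'}\pm f_{\beta,l'}$. Hence $B$ is admissible.

Suppose that $B$ vanishes on all pairs of levels preceding $(i,j)$. Let $a$ be a free edge for $(i,j)$, and let $l,l'$ be indices. By Lemma~\ref{lem:ties}, there are two tight certificates that differ only in having $k_a=k_a^*$ and $k_a=k_a^*+1$. They have the same addresses. In~\eqref{eq:expand} all $L_a$ vanish, so the two values of $B$ differ by $2B_a(l,l')/N$. Thus $B_a(l,l')=0$. By (A1) and (A2), $B$ vanishes on the pair $(i,j)$.
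\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a large $d$, take the largest $n\le d/(1+3\varepsilon)$ that is divisible by the number of classes. Then $d\le2n$. Apply Theorem~\ref{thm:real}. Every column is the vector of a tight certificate, so a pair $(\cX,G)$ leaves at most $2^{(d+1)n/\varepsilon}$ possibilities for the tails. By Lemma~\ref{lem:recover}, the tails and $G$ determine the labelling. Hence
\begin{equation}\label{eq:count}
\#\{\text{good choices of tails}\}\cdot\#\{\text{labellings}\}\le p_d\exp(14\varepsilon n^2\log n).
\end{equation}

We write both factors on the left as products over the unordered pairs of coordinates. By Lemma~\ref{lem:tails}, up to a total loss of $n^{4\varepsilon n^2}$, a pair in parts $I<J$ of different levels contributes $N_J$ to the first factor. All but $O(\varepsilon)n^2$ pairs belong to free edges, and each of these contributes $2T_I(K-1)$ to the second factor. This number is $n^{5/4-O(\varepsilon)}/\gcd(N_I,N_J)$ if $i\le3$, and $n^{1-O(\varepsilon)}$ if $i=4$. Table~\ref{tab:count} lists the exponents.

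\begin{table}[h]
\centering
\caption{The exponent of $n$ contributed by a pair of coordinates, up to $O(\varepsilon)$. Pairs are counted in units of $(n/22)^2$.}\label{tab:count}
\begin{tabular}{lccc}\toprule
Levels & Pairs & Tails & Labellings\\\midrule
$i=j=0$ & $18$ & $0$ & $5/4$\\
$1\le i=j\le3$ & $27/2$ & $0$ & $1$\\
$i<j\le3$ & $81$ & $1/4$ & $5/4$\\
$i<j=4$ & $105$ & $1/2$ & $5/4$\\
$i=j=4$ & $49/2$ & $0$ & $1$\\\bottomrule
\end{tabular}
\end{table}

The total is
\[
\frac1{484}\Big(18\cdot\frac54+\frac{27}2+81\cdot\frac32+105\cdot\frac74+\frac{49}2\Big)=\frac{1463}{1936}=\frac{133}{176}.
\]
So~\eqref{eq:count} gives $\log p_d\ge(\frac{133}{176}-O(\varepsilon))\,d^2\log d$ for all large $d$. Since $\varepsilon$ can be arbitrarily small, the theorem follows.
\end{proof}

\subsection{What remains open}
We have not determined the limit of $\log p_d/(d^2\log d)$, nor shown that it exists, and we do not expect $\frac{133}{176}$ to be optimal. One visible restriction is that the matrices of Section~\ref{sec:rank} occupy about $b^2$ dimensions, which keeps the block size $r$ below $\sqrt n$. Our construction also gives no control over eutaxy, so we make no claim that these perfect lattices are extreme.

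\end{document}
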